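\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\calclayout
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Grm}{\mathrm{G}}
\newcommand{\W}{\mathcal{W}_v^w}
\newcommand{\hh}{\mathrm{H}}
\newcommand{\pp}{\mathrm{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Conical square functions by almost orthogonality]{A short proof of the conical square function estimates for degenerate elliptic operators}
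\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_w=-w^{-1}\dv(w\,A\,\nabla)$, where $w\in A_2$ and $A$ is a bounded, complex, uniformly elliptic matrix. L.~Chen, J.M.~Martell, and C.~Prisuelos-Arribas proved that the conical square functions of the heat and Poisson semigroups of $L_w$ are bounded on $L^p(v\,dw)$ for explicit ranges of exponents $p$ and weights $v$, and they compared these square functions with one another. We give a short proof of their theorems, in the same ranges. All the work is done in $L^2(v\,dw)$, one scale at a time. The scales are summed by showing that the gradient of the heat semigroup is almost orthogonal to the dyadic martingale differences of the measure $w\,dx$. The argument needs no Calder\'on--Zygmund decomposition, good-$\lambda$ inequality or Carleson measure, and it does not take any square function estimate as known.
\end{abstract}

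\maketitle
\tableofcontents

\section{Introduction}

The semigroups generated by a divergence form operator with complex bounded coefficients need not satisfy pointwise kernel bounds, so their square functions lie outside Calder\'on--Zygmund theory. An $L^p$ theory for the vertical square functions is given in \cite{Aus}. The conical ones define the Hardy spaces of \cite{HM}. Their $L^p$ bounds were studied in \cite{AHM}, and their weighted bounds in \cite{MP}.

Operators whose ellipticity degenerates like an $A_2$ weight go back to \cite{FKS}. Their Kato problem was solved in \cite{CR}, and the $L^p$ theory of their semigroups was developed in \cite{CMR}. On this basis L.~Chen, J.M.~Martell, and C.~Prisuelos-Arribas \cite{CMP} obtained weighted estimates for the conical square functions in the degenerate case. Our purpose is to give a much shorter proof of their results.

Let $n\ge2$, $w\in A_2$, and $dw=w\,dx$. Let $A$ be a measurable complex $n\times n$ matrix on $\R^n$ such that, for some $0<\lambda\le\Lambda<\infty$,
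\begin{equation}\label{ell}
\Re A(x)\xi\cdot\bar\xi\ge\lambda|\xi|^2,\qquad |A(x)\xi\cdot\bar\zeta|\le\Lambda|\xi||\zeta|,\qquad \xi,\zeta\in\mathbb{C}^n,\ \text{a.e. }x.
\end{equation}
Put $L=L_w=-w^{-1}\dv(w\,A\,\nabla)$. For a scalar or vector valued function $F_t(y)$ on $\R^{n+1}_+$, set
\begin{equation}\label{cone}
\Acal F(x)=\left(\iint_{|x-y|<t}|F_t(y)|^2\,\frac{dw(y)\,dt}{t\,w(B(y,t))}\right)^{\frac12}.
\end{equation}
The model square functions are $\Scal_\hh f=\Acal(t^2Le^{-t^2L}f)$ and $\Scal_\pp f=\Acal(t^2Le^{-t\sqrt L}f)$. The main theorems, stated in Section \ref{sec:main}, bound these and their higher order and gradient versions on $L^p(v\,dw)$. The case $p=2$, $v=w^{-1}$ gives the following sample.

\begin{theorem}[\cite{CMP}]\label{thm:intro}
Let $A$ satisfy \eqref{ell}.
\begin{enumerate}
\item[$(a)$] Suppose that $w\in A_r\cap RH_{\frac{nr}2+1}$ with $1\le r\le2$. Then $\Scal_\hh$ is bounded on $L^2(\R^n)$. If also $r\le1+\frac4n$, then so is $\Scal_\pp$.
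\item[$(b)$] Suppose that $w(x)=|x|^{-\gamma}$ with $-n<\gamma<\frac{2n}{n+2}$. Then $\Scal_\hh$ is bounded on $L^2(\R^n)$. If also $\gamma>-4$, then so is $\Scal_\pp$.
\end{enumerate}
\end{theorem}

The proof in \cite{CMP} first treats $L^p(w)$. It uses a vertical square function estimate for $p=2$ and a Carleson functional for $p>2$. For $p<2$ it proves a weak type inequality by a Calder\'on--Zygmund decomposition and the holomorphic functional calculus. The weight $v$ is then brought in through a good-$\lambda$ inequality and change of angle formulas in $L^p(v\,dw)$. The Poisson case requires, in addition, an integration by parts over cones.

None of these steps appears below. By extrapolation only $p=2$ matters, and then Fubini's theorem turns the cone into a weight: at height $t$ we have to estimate $T_tf=t\nabla_{y,t}e^{-t^2L}f$ in $L^2$ against the average of $v$ at scale $t$. We write $f=\sum_k\Delta_kf$, where $\Delta_k$ are the dyadic martingale differences of $dw$. In $L^2(w)$ the norm of $T_t\Delta_k$ decays like a power of $\min\{t/2^k,2^k/t\}$, by ellipticity and Poincar\'e's inequality. With the weight $v^\sigma$, for some $\sigma>1$, it stays bounded, by the maximal theorem. Interpolation gives decay with the weight $v$, and the pieces can be summed. The Poisson square functions then follow from one inequality between two scales.

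Interpolating unweighted decay against uniform weighted bounds is the method of J.~Duoandikoetxea and J.L.~Rubio de Francia \cite{DR}. The closest precedent we know is \cite[Lemma 3.1]{BHLMP}, where that method is applied to conical square functions over Lebesgue measure, under a quasi-orthogonality hypothesis relative to a Euclidean Littlewood--Paley family. Such families are not suited to our problem, because $vw$ need not be an $A_2$ weight. What we add is the use of the martingale of $dw$ in their place, together with a direct proof of its almost orthogonality to the semigroup (Lemma \ref{lem:orth}). The convex function in Lemma \ref{lem:mart} is taken from R.~Ba\~nuelos and A.~Os\k{e}kowski \cite[Section 2.2]{BO}. For the Poisson semigroup we keep the strategy of \cite{AHM,MP,CMP}, namely subordination, extrapolation, and subtraction of the heat semigroup, but we need Caccioppoli's inequality only on balls of $\R^n$.

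Apart from basic semigroup theory, we quote the standard theory of Muckenhoupt weights (including extrapolation), the weighted Poincar\'e inequality, interpolation with change of measure, and the off-diagonal bounds of \cite{CMR} for $e^{-tL}$ and $tLe^{-tL}$. These last bounds concern a single scale, and they are also the starting point of \cite{CMP}. No result of \cite{CMP} is used.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the theorems. The tools are prepared in Section \ref{sec:aux} and put together in Section \ref{sec:proofs}. Section \ref{sec:unw} derives the unweighted estimates, among them Theorem \ref{thm:intro}. The extrapolation theorem is recalled in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $\N_0=\N\cup\{0\}$ and $\Upsilon(r)=\max\{r,1/r\}$. Norms and averages are taken with respect to $dw$:
\[
\|g\|=\|g\|_{L^2(w)},\qquad \|g\|_v=\|g\|_{L^2(v\,dw)},\qquad
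\av{g}_E=\frac1{w(E)}\int_Eg\,dw,\qquad \av{g}_t(x)=\av{g}_{B(x,t)}.
\]
Implicit constants may depend on $L$ and on fixed exponents. They depend on $v$ only through upper bounds for its constants in the weight classes under discussion.

\subsection{Weights}

Let $r_w=\inf\{r:w\in A_r\}$. For every $d>nr_w$, and for some $0<\delta\le1$,
\begin{equation}\label{w}
\frac{w(B(x,s))}{w(B(x,t))}\lesssim\Big(\frac st\Big)^d\quad(t\le s),\qquad\qquad
\frac{w(E)}{w(R)}\lesssim\Big(\frac{|E|}{|R|}\Big)^\delta\quad(E\subset R,\ R\text{ a cube}).
\end{equation}
For $1<r<\infty$, the classes $A_r(w)$ and $RH_r(w)$ are defined, respectively, by
\[
\av{v}_B\,\av{v^{1-r'}}_B^{r-1}\lesssim1\qquad\text{and}\qquad \av{v^r}_B^{1/r}\lesssim\av{v}_B
\]
for all balls $B$, or equivalently all cubes. We set $A_\infty(w)=\bigcup_rA_r(w)$. Since $dw$ is doubling, the usual theory applies (see \cite[Chapter I]{ST}):
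\begin{itemize}
\item If $v\in A_\infty(w)$, then $v\,dw$ is doubling and $v\in RH_r(w)$ for some $r>1$. If $v\in RH_r(w)$, then $v\in RH_{r+\varepsilon}(w)$ for some $\varepsilon>0$.
\item If $v\in A_r(w)$, then $v$ and $v^\sigma$ belong to $A_{r_0}(w)$ for some $1<r_0<r$ and $\sigma>1$.
\item If $v\in A_r(w)$, then $\mathcal M^wg(x)=\sup_{B\ni x}\av{|g|}_B$ is bounded on $L^r(v\,dw)$.
\end{itemize}
For $0\le a<b\le\infty$ and $v\in A_\infty(w)$, let
\[
\W(a,b)=\big\{p\in(a,b):\ v\in A_{p/a}(w)\cap RH_{(b/p)'}(w)\big\}.
\]
Here the first condition is void if $a=0$, and the second if $b=\infty$.

We also recall the theorem of Stein and Weiss \cite{SW}. If a linear operator maps $L^2(u_i\,dw)$ to $L^2(U_i\,dw)$ with norm at most $M_i$, $i=0,1$, and $0<\theta<1$, then it maps $L^2(u_0^{1-\theta}u_1^\theta\,dw)$ to $L^2(U_0^{1-\theta}U_1^\theta\,dw)$ with norm at most $M_0^{1-\theta}M_1^\theta$.

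\subsection{Degenerate elliptic operators}

Let $H^1(w)$ be the completion of $C_c^\infty(\R^n)$ for the norm $\|\phi\|+\|\nabla\phi\|$. It contains every locally Lipschitz function for which this norm is finite. Poincar\'e's inequality \cite{FKS} states that
\begin{equation}\label{poincare}
\int_B|\phi-\av{\phi}_B|^2\,dw\lesssim r_B^2\int_B|\nabla\phi|^2\,dw,\qquad\phi\in H^1(w),
\end{equation}
for every ball $B$ of radius $r_B$. The operator $L$, with domain $\mathcal D(L)\subset H^1(w)$, is defined by
\begin{equation}\label{form}
\int Lu\,\bar\phi\,dw=\int A\nabla u\cdot\overline{\nabla\phi}\,dw,\qquad u\in\mathcal D(L),\ \phi\in H^1(w).
\end{equation}
Its adjoint in $L^2(w)$ is the operator with matrix $A^*$. The form is closed and sectorial, so $-L$ generates a bounded analytic semigroup. Hence, for each $m\in\N_0$, the operators
\[
Q_{m,t}=(t^2L)^me^{-t^2L},\qquad t>0,
\]
are uniformly bounded on $L^2(w)$, and
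\begin{equation}\label{dtQ}
t\partial_tQ_{m,t}=2m\,Q_{m,t}-2\,Q_{m+1,t}.
\end{equation}
For $K\in\N_0$ let $P_{K,t}=(t\sqrt L)^{2K}e^{-t\sqrt L}$. The subordination formula, after the substitution $u=r^2/4$ in its usual form, gives
\begin{equation}\label{sub}
P_{K,t}=\int_0^\infty h_K(r)\,Q_{K,t/r}\,\frac{dr}r,\qquad h_K(r)=\frac{r^{2K+1}e^{-r^2/4}}{\sqrt\pi}.
\end{equation}

Let $p_-$ and $p_+$ be the infimum and the supremum of those $p\in(1,\infty)$ for which $\{e^{-tL}\}_{t>0}$ is uniformly bounded on $L^p(w)$. By \cite[Proposition 3.1]{CMR},
\begin{equation}\label{ppm}
\frac1{p_-}\ge\frac12+\frac1{nr_w},\qquad\frac1{p_+}\le\frac12-\frac1{nr_w}.
\end{equation}
In particular $p_-<2<p_+$. For $K\in\N_0$, define $p_+^{K,*}\in(2,\infty]$ by
\begin{equation}\label{pK}
\frac1{p_+^{K,*}}=\max\Big\{\frac1{p_+}-\frac{2K+1}{nr_w},\,0\Big\}.
\end{equation}

\subsection{Conical square functions}

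For $f\in L^2(w)$, and with $\Acal$ as in \eqref{cone}, set
\begin{align*}
\Scal_{m,\hh}f&=\Acal(Q_{m,t}f),&\Grm_{m,\hh}f&=\Acal(t\nabla_yQ_{m,t}f),&\Gcal_{m,\hh}f&=\Acal(t\nabla_{y,t}Q_{m,t}f),\\
\Scal_{K,\pp}f&=\Acal(P_{K,t}f),&\Grm_{K,\pp}f&=\Acal(t\nabla_yP_{K,t}f),&\Gcal_{K,\pp}f&=\Acal(t\nabla_{y,t}P_{K,t}f).
\end{align*}
The index runs over $\N$ in the first column and over $\N_0$ in the other two. We drop it when it takes its least value; thus $\Scal_\hh=\Scal_{1,\hh}$ and $\Gcal_\hh=\Gcal_{0,\hh}$. A square function is called bounded on $L^p(v\,dw)$ if it satisfies the corresponding estimate for $f\in L^2(w)\cap L^p(v\,dw)$. It then extends by density.

\section{Main results}\label{sec:main}

The four theorems of this section are those of \cite[Section 3]{CMP}. In all of them $w\in A_2$ and $v\in A_\infty(w)$. The first two give boundedness.

\begin{theorem}\label{thm:heat}
The square functions $\Scal_{m,\hh}$, $m\in\N$, and $\Grm_{m,\hh}$, $\Gcal_{m,\hh}$, $m\in\N_0$, are bounded on $L^p(v\,dw)$ for every $p\in\W(p_-,\infty)$, that is, whenever $p_-<p<\infty$ and $v\in A_{p/p_-}(w)$.
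\end{theorem}

\begin{theorem}\label{thm:poisson}
The square functions $\Scal_{K,\pp}$, $K\in\N$, and $\Grm_{K,\pp}$, $\Gcal_{K,\pp}$, $K\in\N_0$, are bounded on $L^p(v\,dw)$ for every $p\in\W(p_-,p_+^{K,*})$.
\end{theorem}

The other two are comparisons, and they allow exponents below $p_-$.

\begin{theorem}\label{thm:compH}
Let $f\in L^2(w)$ and $0<p<\infty$.
\begin{enumerate}
\item[$(a)$] Pointwise, $\Scal_\hh f\le\frac12\Gcal_\hh f$, and $\Grm_{m,\hh}f\le\Gcal_{m,\hh}f$ for $m\in\N_0$.
\item[$(b)$] $\|\Gcal_{m,\hh}f\|_{L^p(v\,dw)}\lesssim\|\Scal_{m,\hh}f\|_{L^p(v\,dw)}$ for $m\in\N$.
\item[$(c)$] $\|\Scal_{m+1,\hh}f\|_{L^p(v\,dw)}\lesssim\|\Scal_{m,\hh}f\|_{L^p(v\,dw)}$ for $m\in\N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:compP}
Let $f\in L^2(w)$, $K\in\N_0$, and $p\in\W(0,p_+^{K,*})$.
\begin{enumerate}
\item[$(a)$] Pointwise, $\Grm_{K,\pp}f\le\Gcal_{K,\pp}f$.
\item[$(b)$] $\|\Scal_{K,\pp}f\|_{L^p(v\,dw)}\lesssim\|\Scal_{K,\hh}f\|_{L^p(v\,dw)}$ if $K\ge1$.
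\item[$(c)$] $\|\Gcal_{\pp}f\|_{L^p(v\,dw)}\lesssim\|\Gcal_{\hh}f\|_{L^p(v\,dw)}$ if $K=0$.
\item[$(d)$] $\|\Gcal_{K,\pp}f\|_{L^p(v\,dw)}\lesssim\|\Scal_{K,\hh}f\|_{L^p(v\,dw)}$ if $K\ge1$.
\end{enumerate}
\end{theorem}

In particular, in these ranges every square function of positive index is controlled in norm by $\Scal_\hh$.

\section{Auxiliary results}\label{sec:aux}

\subsection{Off-diagonal estimates}

Let $m\in\{0,1\}$ and $p_-<p\le2\le q<p_+$. By \cite[Proposition 3.1 and Corollary 3.4]{CMR}, the family $(tL)^me^{-tL}$ satisfies $L^p(w)$--$L^q(w)$ off-diagonal estimates on balls. We use them only for the ball $B(x,2t)$ at time $t^2$. After summing over the dyadic annuli around this ball, they say that, for some $c>0$,
\begin{equation}\label{off}
\av{|Q_{m,t}g|^q}_{2t}^{1/q}(x)\lesssim\sum_{j\ge1}e^{-c4^j}\av{|g|^p}_{2^jt}^{1/p}(x),\qquad g\in L^2(w),\ x\in\R^n,\ t>0.
\end{equation}

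Gradients will be removed by Caccioppoli's inequality:
\begin{equation}\label{cacc}
\av{|t\nabla u|^2}_t\lesssim\av{|u|^2+|t^2Lu|^2}_{2t},\qquad u\in\mathcal D(L).
\end{equation}
To check it at a point $x$, take a smooth $\eta$ with $\mathbf 1_{B(x,t)}\le\eta\le\mathbf 1_{B(x,2t)}$ and $|\nabla\eta|\le2/t$. With $\phi=\eta^2u$ in \eqref{form},
\[
\lambda\|\eta\nabla u\|^2\le\|\eta Lu\|\,\|\eta u\|+2\Lambda\|\eta\nabla u\|\,\|u\nabla\eta\|,
\]
and \eqref{cacc} follows from Young's inequality and doubling.

\subsection{Weighted norms at a fixed scale}

For $v\in A_\infty(w)$ and $t>0$, define
\[
\|g\|_{v,t}^2=\int|g|^2\,\av{v}_t\,dw.
\]
By Fubini's theorem,
\begin{equation}\label{fubini}
\|\Acal F\|_v^2=\int_0^\infty\|F_t\|_{v,t}^2\,\frac{dt}t
\qquad\text{and}\qquad
\|g\|_{v,t}^2\approx\int\av{|g|^2}_t\,v\,dw.
\end{equation}
The second relation uses that $w(B(x,t))\approx w(B(y,t))$ when $|x-y|<t$. As $dw$ and $v\,dw$ are both doubling, there is $N$ such that $\av{v}_s\lesssim\Upsilon(s/t)^{2N}\av{v}_t$ pointwise. Hence
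\begin{equation}\label{scale}
\|g\|_{v,s}\lesssim\Upsilon(s/t)^N\|g\|_{v,t},\qquad s,t>0.
\end{equation}
By Fatou's lemma, $\|\cdot\|_{v,t}$ is lower semicontinuous on $L^2(w)$. So the triangle inequality applies to series and integrals that converge in $L^2(w)$.

Take $L^2(v\,dw)$ norms in \eqref{off} with $p=2$, and use \eqref{fubini} and \eqref{scale}. Since $\sum_je^{-c4^j}2^{jN}<\infty$, we get
\begin{equation}\label{one}
\|Q_{m,t}g\|_{v,t}\lesssim\big\|\av{|Q_{m,t}g|^q}_{2t}^{1/q}\big\|_v\lesssim\|g\|_{v,t},\qquad m\in\{0,1\},\ 2\le q<p_+.
\end{equation}
In the same way, \eqref{cacc} gives
\begin{equation}\label{grad}
\|t\nabla u\|_{v,t}\lesssim\|u\|_{v,t}+\|t^2Lu\|_{v,t},\qquad u\in\mathcal D(L).
\end{equation}

The next lemma is needed only for the Poisson semigroup. It is where the exponent $p_+^{K,*}$ comes from.

\begin{lemma}\label{lem:two}
Let $K\in\N_0$ and $2\in\W(0,p_+^{K,*})$. There is $\beta<2K+1$ such that
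\[
\|e^{-s^2L}g\|_{v,t}\lesssim(s/t)^\beta\,\|g\|_{v,s},\qquad0<t\le s,\ g\in L^2(w).
\]
\end{lemma}

\begin{proof}
By self-improvement, $v\in RH_{(\rho/2)'}(w)$ for some $2<\rho<p_+^{K,*}$. Then \eqref{pK} gives $nr_w(1/p_+-1/\rho)<2K+1$. So we can choose $d>nr_w$ and $2\le q\le\rho$ with $q<p_+$ and
\[
\beta:=d\Big(\frac1q-\frac1\rho\Big)<2K+1.
\]
Indeed, take $q=\rho$ if $\rho<p_+$, and otherwise take $q$ close to $p_+$ and $d$ close to $nr_w$.

Put $u=e^{-s^2L}g$, $\phi=\av{|u|^q}_t$, and $\psi=\av{|u|^q}_{2s}$. Tile $\R^n$ by cubes $R$ of diameter $s$. If $x,y\in R$, then $B(y,t)\subset B(x,2s)$. Thus \eqref{w} and Fubini's theorem give, respectively,
\[
\sup_R\phi\lesssim(s/t)^d\inf_R\psi\qquad\text{and}\qquad\av{\phi}_R\lesssim\inf_R\psi.
\]
Consequently $\av{\phi^{\rho/q}}_R\lesssim(s/t)^{\beta\rho}\inf_R\psi^{\rho/q}$. By H\"older's inequality and the reverse H\"older condition,
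\[
\int_R\av{|u|^2}_t\,v\,dw\le\int_R\phi^{2/q}\,v\,dw\lesssim\av{\phi^{\rho/q}}_R^{2/\rho}\int_Rv\,dw\lesssim(s/t)^{2\beta}\int_R\psi^{2/q}\,v\,dw.
\]
Sum over $R$, and apply \eqref{fubini} on the left and \eqref{one} on the right.
\end{proof}

\subsection{Martingale differences}

For $k\in\Z$, let $E_kf=\av{f}_R$ on each dyadic cube $R$ of side $2^k$, and let $\Delta_k=E_{k-1}-E_k$. These are orthogonal projections in $L^2(w)$. We have $E_kf\to f$ as $k\to-\infty$, and $E_kf\to0$ as $k\to\infty$ because each orthant has infinite $w$-measure. So $f=\sum_k\Delta_kf$ in $L^2(w)$.

The following inequality is a classical one. We include the convexity proof of \cite{BO}, adapted to $dw$.

\begin{lemma}\label{lem:mart}
If $v\in A_{1+\theta}(w)$ with $0<\theta<1$, then $\sum_k\|\Delta_kf\|_v^2\lesssim\|f\|_v^2$ for all $f\in L^2(w)$.
\end{lemma}

\begin{proof}
We may assume $\|f\|_v<\infty$. Let $\Phi(z,y)=|z|^2y^{-\theta}$ on $\mathbb C\times(0,\infty)$. Its second derivative in the direction $(\zeta,\eta)$ is at least
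\[
y^{-\theta}\big(2|\zeta|^2-4\theta|\zeta|\,b+\theta(1+\theta)\,b^2\big)\ge\frac{2(1-\theta)}{1+\theta}\,y^{-\theta}|\zeta|^2,\qquad\text{where }b=\frac{|z\eta|}y.
\]
In particular $\Phi$ is convex. Put $\tau=v^{-1/\theta}$ and $\Phi_k=\Phi(E_kf,E_k\tau)$. By Jensen's inequality,
\[
0\le I_k:=\int\Phi_k\,dw\le\int\Phi(f,\tau)\,dw=\|f\|_v^2.
\]
Let $R$ be a dyadic cube of side $2^k$. By doubling, $E_{k-1}\tau\lesssim\av{\tau}_R$ and $E_{k-1}v\lesssim\av{v}_R$ on $R$. Expand $\Phi$ by Taylor's formula about $(\av{f}_R,\av{\tau}_R)$. The first order term is linear in $(\Delta_kf,\Delta_k\tau)$, so its integral over $R$ vanishes. Therefore
\[
\int_R(\Phi_{k-1}-\Phi_k)\,dw\gtrsim\av{\tau}_R^{-\theta}\int_R|\Delta_kf|^2\,dw\gtrsim\av{v}_R\int_R|\Delta_kf|^2\,dw\gtrsim\int_R|\Delta_kf|^2\,v\,dw.
\]
The middle step is the $A_{1+\theta}(w)$ condition. The last holds because $\Delta_kf$ is constant on the children of $R$. Summing over $R$ gives $\|\Delta_kf\|_v^2\lesssim I_{k-1}-I_k$, and the sum over $k$ telescopes.
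\end{proof}

We now relate the martingale to the semigroup. Write
\[
T_t=t\nabla_{y,t}e^{-t^2L}=(t\nabla Q_{0,t},\,-2Q_{1,t}),
\]
so that $\Gcal_\hh f=\Acal(T_tf)$.

\begin{lemma}\label{lem:orth}
There is $\varepsilon>0$ such that $\|T_t\Delta_kf\|\lesssim\Upsilon(t/2^k)^{-\varepsilon}\|f\|$ for all $t>0$, $k\in\Z$, and $f\in L^2(w)$.
\end{lemma}

\begin{proof}
By \eqref{ell} and \eqref{form}, $\lambda\|t\nabla u\|^2\le\|t^2Lu\|\,\|u\|$ for $u\in\mathcal D(L)$, and likewise for $L^*$. This has two consequences. First, $t\nabla Q_{0,t}^*$ and $t\nabla Q_{1,t}^*$ are uniformly bounded on $L^2(w)$. Second, $\|T_tg\|^2\lesssim\|Q_{1,t}g\|\,\|g\|$. So it is enough to prove the lemma with $Q_{1,t}$ in place of $T_t$.

\emph{Case 1: $t\ge2^k$.} Apply \eqref{poincare} to the balls circumscribed about the dyadic cubes of side $2^k$. They have bounded overlap, so $\|\Delta_k\phi\|\le\|\phi-E_k\phi\|\lesssim2^k\|\nabla\phi\|$ for $\phi\in H^1(w)$. Hence $\Delta_kQ_{1,t}^*$ has norm $\lesssim2^k/t$, and so does its adjoint $Q_{1,t}\Delta_k$.

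\emph{Case 2: $t<2^k$.} For $\phi\in H^1(w)$ and $\psi\in L^2(w)$, the definition of $L^*$ gives
\[
\Big|\int Q_{1,t}\phi\,\bar\psi\,dw\Big|=t^2\Big|\int A\nabla\phi\cdot\overline{\nabla Q_{0,t}^*\psi}\,dw\Big|\lesssim t\,\|\nabla\phi\|\,\|\psi\|.
\]
That is, $\|Q_{1,t}\phi\|\lesssim t\|\nabla\phi\|$. The function $g=\Delta_kf$ is constant on each dyadic cube of side $2^{k-1}$. Let $\Sigma$ be the union of the boundaries of these cubes, and put
\[
\ell=(2^kt)^{1/2},\qquad\eta(x)=\min\{1,\operatorname{dist}(x,\Sigma)/\ell\}.
\]
Then $\eta g$ is locally Lipschitz and $|\nabla(\eta g)|\le|g|/\ell$, so $\eta g\in H^1(w)$. In each of the cubes, the set $\{\eta<1\}$ occupies a fraction $\lesssim\ell/2^k$ of the Lebesgue measure. By \eqref{w}, $\|(1-\eta)g\|^2\lesssim(\ell/2^k)^\delta\|g\|^2$. Thus
\[
\|Q_{1,t}g\|\lesssim t\|\nabla(\eta g)\|+\|(1-\eta)g\|\lesssim\Big(\frac t\ell+\Big(\frac\ell{2^k}\Big)^{\delta/2}\Big)\|g\|\lesssim\Big(\frac t{2^k}\Big)^{\delta/4}\|f\|.\qedhere
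\]
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We begin with the central estimate. Theorems \ref{thm:heat} and \ref{thm:poisson} follow from it and from the two comparison theorems, whose proofs come last and use only Section \ref{sec:aux} and extrapolation.

\subsection{Boundedness of \texorpdfstring{$\Gcal_\hh$ on $L^2(v\,dw)$}{G on weighted L2}}

\begin{proposition}\label{prop:L2}
If $v\in A_{2/p_-}(w)$, then $\|\Gcal_\hh f\|_v\lesssim\|f\|_v$ for all $f\in L^2(w)$.
\end{proposition}

\begin{proof}
Choose $p_-<p_0<2$ and $\sigma>1$ so that $v$ and $v^\sigma$ belong to $A_{2/p_0}(w)$. Since $1<2/p_0<2$, Lemma \ref{lem:mart} applies to both weights. By \eqref{cacc} and \eqref{off}, for $g\in L^2(w)$,
\[
\av{|T_tg|^2}_t\lesssim\av{|Q_{0,t}g|^2+|Q_{1,t}g|^2}_{2t}\lesssim\mathcal M^w(|g|^{p_0})^{2/p_0}.
\]
Integrate against $v^\sigma dw$, with $\Delta_kg$ in place of $g$. Then \eqref{fubini}, the maximal theorem and Lemma \ref{lem:mart} yield
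\[
\int|T_t\Delta_kg|^2\,\av{v^\sigma}_t\,dw\lesssim\|\Delta_kg\|_{v^\sigma}^2\lesssim\int|g|^2\,v^\sigma\,dw.
\]
On the other hand, Lemma \ref{lem:orth} says that
\[
\int|T_t\Delta_kg|^2\,dw\lesssim\Upsilon(t/2^k)^{-2\varepsilon}\int|g|^2\,dw.
\]
Apply the Stein--Weiss theorem with $\theta=1/\sigma$ to each component of $T_t\Delta_k$. Since $\av{v}_t\le\av{v^\sigma}_t^{1/\sigma}$, we obtain
\begin{equation}\label{decay}
\|T_t\Delta_kg\|_{v,t}\lesssim\Upsilon(t/2^k)^{-\alpha}\|g\|_v,\qquad\alpha=\varepsilon(1-1/\sigma)>0.
\end{equation}
This holds first for $g\in L^2(w)\cap L^2(v^\sigma dw)$. It extends to all $g\in L^2(w)$ by using $g\mathbf 1_{\{v\le j\}}$ and letting $j\to\infty$.

Now $T_tf=\sum_kT_t\Delta_k(\Delta_kf)$ in $L^2(w)$. By \eqref{decay} and the Cauchy--Schwarz inequality,
\[
\|T_tf\|_{v,t}^2\lesssim\Big(\sum_k\Upsilon(t/2^k)^{-\alpha}\|\Delta_kf\|_v\Big)^2\lesssim\sum_k\Upsilon(t/2^k)^{-\alpha}\|\Delta_kf\|_v^2.
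\]
Integrating against $dt/t$, and using \eqref{fubini} and Lemma \ref{lem:mart}, we conclude that
\[
\|\Gcal_\hh f\|_v^2\lesssim\sum_k\|\Delta_kf\|_v^2\lesssim\|f\|_v^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:heat} and \ref{thm:poisson}}

Proposition \ref{prop:L2} and Theorem \ref{thm:extra}, with $a=p_-$ and $b=\infty$, show that $\Gcal_\hh$ is bounded on $L^p(v\,dw)$ for $p\in\W(p_-,\infty)$. By Theorem \ref{thm:compH}, $\Gcal_\hh$ controls every other heat square function. This proves Theorem \ref{thm:heat}. Theorem \ref{thm:poisson} follows from it and Theorem \ref{thm:compP}, because
\[
\W(p_-,p_+^{K,*})=\W(p_-,\infty)\cap\W(0,p_+^{K,*}).
\]
\qed

\subsection{Proof of Theorem \ref{thm:compH}}

Part $(a)$ is clear from the definitions and \eqref{dtQ}. By Theorem \ref{thm:extra}, with $a=0$ and $b=\infty$, it suffices to prove $(b)$ and $(c)$ for $p=2$. Since $Q_{m+1,\sqrt2t}=2^{m+1}Q_{1,t}Q_{m,t}$, estimates \eqref{scale} and \eqref{one} give
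\[
\|Q_{m+1,\sqrt2t}f\|_{v,\sqrt2t}\lesssim\|Q_{m,t}f\|_{v,t}.
\]
By \eqref{grad} and \eqref{dtQ},
\[
\|t\nabla_{y,t}Q_{m,t}f\|_{v,t}\lesssim\|Q_{m,t}f\|_{v,t}+\|Q_{m+1,t}f\|_{v,t}.
\]
Square both inequalities and integrate against $dt/t$. The first gives $(c)$, and the second then gives $(b)$. \qed

\subsection{Proof of Theorem \ref{thm:compP}}

Part $(a)$ is clear. By Theorem \ref{thm:extra}, with $a=0$ and $b=p_+^{K,*}$, we may assume that $p=2\in\W(0,p_+^{K,*})$. We claim that, for every $m\in\N$,
\begin{equation}\label{transfer}
\Big\|\Acal\Big(\int_0^\infty\kappa(r)\,Q_{m,t/r}f\,\frac{dr}r\Big)\Big\|_v\lesssim\|\Scal_{m,\hh}f\|_v
\qquad\text{if}\quad|\kappa(r)|\lesssim r^{2K+1}e^{-r^2/8}.
\end{equation}
By \eqref{fubini}, Minkowski's inequality and the substitution $t=rs$, the left-hand side is at most
\[
\int_0^\infty|\kappa(r)|\,J(r)\,\frac{dr}r,\qquad\text{where}\quad J(r)^2=\int_0^\infty\|Q_{m,s}f\|_{v,rs}^2\,\frac{ds}s.
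\]
For $r\ge1/2$, \eqref{scale} gives $J(r)\lesssim r^N\|\Scal_{m,\hh}f\|_v$. For $r<1/2$, write $Q_{m,s}=2^mQ_{0,s/\sqrt2}\,Q_{m,s/\sqrt2}$; then Lemma \ref{lem:two} gives $J(r)\lesssim r^{-\beta}\|\Scal_{m,\hh}f\|_v$. As $\beta<2K+1$, the integral in $r$ converges, and \eqref{transfer} follows.

The kernels $h_K$ and $h_{K+1}$ in \eqref{sub} both satisfy the condition in \eqref{transfer}. So $(b)$ holds. Moreover, \eqref{sub} and \eqref{dtQ} give
\[
t\partial_tP_{K,t}=\int_0^\infty h_K(r)\big(2K\,Q_{K,t/r}-2\,Q_{K+1,t/r}\big)\frac{dr}r.
\]
Using \eqref{transfer} and Theorem \ref{thm:compH}$(c)$, we get
\begin{equation}\label{time}
\|\Acal(t\partial_tP_{K,t}f)\|_v+\|\Acal(P_{K+1,t}f)\|_v\lesssim\|\Scal_{\max\{K,1\},\hh}f\|_v.
\end{equation}
It remains to estimate the spatial gradient.

If $K\ge1$, apply \eqref{grad} to $u=P_{K,t}f$, for which $t^2Lu=P_{K+1,t}f$. Together with $(b)$ and \eqref{time}, this proves $(d)$.

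If $K=0$, let $u_t=(P_{0,t}-Q_{0,t})f$, so that $t^2Lu_t=P_{1,t}f-Q_{1,t}f$. By \eqref{dtQ},
\[
Q_{0,t/\rho}-Q_{0,t}=2\int_1^\rho Q_{1,t/r}\,\frac{dr}r,\qquad\rho>0.
\]
Integrate this against $h_0(\rho)\,d\rho/\rho$, which has total mass one. By Fubini's theorem,
\[
u_t=\int_0^\infty\kappa(r)\,Q_{1,t/r}f\,\frac{dr}r,\qquad
\kappa(r)=\begin{cases}
-2\int_0^rh_0(\rho)\,\frac{d\rho}\rho,&r<1,\\[4pt]
\phantom{-}2\int_r^\infty h_0(\rho)\,\frac{d\rho}\rho,&r>1.
\end{cases}
\]
Here $|\kappa(r)|\lesssim re^{-r^2/8}$, so \eqref{transfer} gives $\|\Acal u\|_v\lesssim\|\Scal_\hh f\|_v$. Applying \eqref{grad} to $u_t$ and using \eqref{time}, we find
\[
\|\Grm_\pp f\|_v\lesssim\|\Grm_\hh f\|_v+\|\Acal u\|_v+\|\Acal(P_{1,t}f)\|_v+\|\Scal_\hh f\|_v\lesssim\|\Gcal_\hh f\|_v.
\]
With \eqref{time} and $\Scal_\hh f\le\frac12\Gcal_\hh f$, this proves $(c)$. \qed

\section{Unweighted estimates}\label{sec:unw}

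As in \cite{CMP}, estimates for Lebesgue measure come from the choice $v=w^{-1}$. Directly from the definitions, $w^{-1}\in A_r(w)$ if and only if $w\in RH_{r'}$, and $w^{-1}\in RH_{r'}(w)$ if and only if $w\in A_r$. In particular $w^{-1}\in A_\infty(w)$. Theorems \ref{thm:heat} and \ref{thm:poisson} therefore contain the following statement.

\begin{corollary}\label{cor}
Let $w\in A_2$, $p_-<p<\infty$, and $w\in RH_{(p/p_-)'}$. Then all the heat square functions are bounded on $L^p(\R^n)$. If also $p<p_+^{K,*}$ and $w\in A_{p_+^{K,*}/p}$, then so are the Poisson square functions of index $K$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
In $(a)$ we have $r_w\le r$. By \eqref{ppm}, $2/p_-\ge1+\frac2{nr}$, that is, $(2/p_-)'\le\frac{nr}2+1$. So Corollary \ref{cor} applies to $\Scal_\hh$ with $p=2$. If $r\le1+\frac4n$, then \eqref{ppm} and \eqref{pK} give, for every $K\in\N_0$,
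\[
\frac2{p_+^{K,*}}\le\max\Big\{1-\frac4{nr},\,0\Big\}\le\frac1r.
\]
Hence $w\in A_{p_+^{K,*}/2}$, and the corollary applies to $\Scal_\pp$ too.

For $(b)$, recall that $|x|^{-\gamma}\in A_1\cap RH_{\frac n2+1}$ if $0\le\gamma<\frac{2n}{n+2}$, and that $|x|^{-\gamma}\in A_r\cap RH_\infty$ if $-n(r-1)<\gamma<0$. In the first case use $(a)$ with $r=1$. In the second use $r=2$ for $\Scal_\hh$ and $r=\min\{2,1+\frac4n\}$ for $\Scal_\pp$.
\end{proof}

\appendix

\section{Extrapolation for the measure \texorpdfstring{$dw$}{dw}}

We have used the limited range form of Rubio de Francia's theorem. It is \cite[Theorem 4.9]{AM}; for doubling measures such as $dw$, see \cite[Section 5]{AM}, and also \cite[Section 2]{Nie}.

\begin{theorem}\label{thm:extra}
Let $0\le a<2<b\le\infty$, and let $\mathcal F$ be a family of pairs $(F,G)$ of non-negative measurable functions. Suppose that $\|F\|_v\lesssim\|G\|_v$ for all $(F,G)\in\mathcal F$ and all $v\in A_\infty(w)$ with $2\in\W(a,b)$. Then
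\[
\|F\|_{L^p(v\,dw)}\lesssim\|G\|_{L^p(v\,dw)}
\]
for all $(F,G)\in\mathcal F$, all $v\in A_\infty(w)$, and all $p\in\W(a,b)$.
\end{theorem}

The theorem is usually stated for $a>0$ and for pairs whose left-hand side is finite. To reach $a=0$, note that each $p\in\W(0,b)$ lies in $\W(a,b)$ for some small $a>0$. To drop the finiteness assumption, replace $F$ by $\min\{F,j\}\mathbf 1_{B(0,j)}$ and let $j\to\infty$.

\begin{thebibliography}{99}

\bibitem{Aus} P.~Auscher, \emph{On necessary and sufficient conditions for $L^p$-estimates of Riesz transforms associated to elliptic operators on $\R^n$ and related estimates}, Mem. Amer. Math. Soc. \textbf{186} (2007), no.~871.

\bibitem{AHM} P.~Auscher, S.~Hofmann, and J.M.~Martell, \emph{Vertical versus conical square functions}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5469--5489.

\bibitem{AM} P.~Auscher and J.M.~Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights}, Adv. Math. \textbf{212} (2007), 225--276.

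\bibitem{BO} R.~Ba\~nuelos and A.~Os\k{e}kowski, \emph{Sharp weighted $L^2$ inequalities for square functions}, arXiv:1603.07618.

\bibitem{BHLMP} S.~Bortz, S.~Hofmann, J.L.~Luna Garc\'{\i}a, S.~Mayboroda, and B.~Poggi, \emph{Critical perturbations for second order elliptic operators. Part II: Non-tangential maximal function estimates}, arXiv:2302.02746.

\bibitem{CMP} L.~Chen, J.M.~Martell, and C.~Prisuelos-Arribas, \emph{Conical square functions for degenerate elliptic operators}, arXiv:1610.05952.

\bibitem{CMR} D.~Cruz-Uribe, J.M.~Martell, and C.~Rios, \emph{On the Kato problem and extensions for degenerate elliptic operators}, Anal. PDE \textbf{11} (2018), 609--660; arXiv:1510.06790.

\bibitem{CR} D.~Cruz-Uribe and C.~Rios, \emph{The Kato problem for operators with weighted ellipticity}, Trans. Amer. Math. Soc. \textbf{367} (2015), 4727--4756.

\bibitem{DR} J.~Duoandikoetxea and J.L.~Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

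\bibitem{FKS} E.B.~Fabes, C.E.~Kenig, and R.P.~Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem{HM} S.~Hofmann and S.~Mayboroda, \emph{Hardy and BMO spaces associated to divergence form elliptic operators}, Math. Ann. \textbf{344} (2009), 37--116.

\bibitem{MP} J.M.~Martell and C.~Prisuelos-Arribas, \emph{Weighted Hardy spaces associated with elliptic operators. Part I: Weighted norm inequalities for conical square functions}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4193--4233.

\bibitem{Nie} Z.~Nieraeth, \emph{Quantitative estimates and extrapolation for multilinear weight classes}, Math. Ann. \textbf{375} (2019), 453--507.

\bibitem{SW} E.M.~Stein and G.~Weiss, \emph{Interpolation of operators with change of measures}, Trans. Amer. Math. Soc. \textbf{87} (1958), 159--172.

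\bibitem{ST} J.-O.~Str\"omberg and A.~Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Mathematics \textbf{1381}, Springer, 1989.

\end{thebibliography}

\end{document}
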